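\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Sos}{\operatorname{Sos}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}
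\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\tD}{\widetilde D}

\title{Connectivity and Homotopy Type of the Set of\\ Nonnegative Forms That Are Not Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be the space of normalized nonnegative forms of degree $2d$ in $n$ variables that are not sums of squares. Illmer and Netzer showed that $E$ is path-connected and that its reduced homology vanishes up to an explicit degree $c$. Outside the two minimal cases we prove that $E$ is $c$-connected, hence simply connected, and that $\pi_{c+1}(E)$ is infinite for all $(n,d)$ outside an explicit set of density zero. In the two minimal cases we determine the homotopy type. For quaternary quartics it is the product of $\RP^3$ and the Poincar\'e homology sphere. For ternary sextics it is a double mapping cylinder of three spherical space forms, with infinite fundamental group $2I*_{2T}2O$.
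\end{abstract}

\section{Introduction}
In 1888 Hilbert determined the degrees and numbers of variables for which every nonnegative real form is a sum of squares \cite{Hilbert}. In all other cases there is a gap between the two notions, and it first opens for ternary sextics and quaternary quartics. Much is known about the zeros of the forms in this gap and about the algebraic geometry of its boundary; see \cite{BHORS,BSV,CLR,KS,Reznick}. This paper concerns its global shape.

We use the notation of \cite{IN}. Let $H_j$ be the space of real forms of degree $j$ in $n$ variables, and put
\[
 m=\dim H_{2d},\qquad k=\dim H_d,\qquad c=m-nk+\binom n2-2.
\]
Let $\Sos\subseteq\Pos\subseteq H_{2d}$ be the cones of sums of squares (sos) and of nonnegative forms. Let $S\subseteq P$ consist of their members with mean value $1$ on the unit sphere, and set
\[
 E=E_{n,2d}=P\setminus S.
\]
By Hilbert's theorem, $E$ is nonempty exactly when $n(d-1)\geqslant2d$. Equality holds in the two \emph{minimal cases} $(n,2d)=(3,6)$ and $(4,4)$.

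The topology of $E$ was first studied by Illmer and Netzer \cite{IN}, following their work with Wolf on entangled states \cite{INW}, and we know of no stronger results. They prove that $E$ is path-connected and that $\widetilde H_i(E)=0$ unless $c+1\leqslant i\leqslant m-k-1$. They show that $\chi(E)$ is even, and zero in several families. Hence some reduced homology group is nonzero, but outside the minimal cases no such group is located. In the minimal cases they find exterior subalgebras of the rational cohomology, free summands of $\pi_3$, and finite subgroups of $\pi_1$. The fundamental group is not determined in any case.

We compute the fundamental group in every case, the exact connectivity in almost every case, and the whole homotopy type in the minimal cases. For the first theorem write
\begin{equation}\label{eq:nu}
 (1+t+\dots+t^{d-1})^n=\sum_j\nu_jt^j,\qquad\text{so that}\qquad \nu_d=k-n,\quad \nu_{2d}=c+2.
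\end{equation}
If $n(d-1)$ is even, the central coefficient $\Pi=\nu_{n(d-1)/2}$ is known as the Petrovskii number. Homology has integer coefficients, and $b_i$ is the $i$th Betti number.

\begin{theorem}\label{thm:general}
Suppose that $n(d-1)>2d$. Then $c\geqslant n-2\geqslant1$, and the following hold.
\begin{enumerate}
\item The space $E$ is $c$-connected. In particular it is simply connected, and $\pi_{c+1}(E)\cong H_{c+1}(E)$.
\item If $n$ is even or $d$ is odd, then
\[
 b_{c+1}(E)\geqslant\left\lceil\frac{\Pi-k+n}{2}\right\rceil\geqslant1.
\]
\item If $n$ is odd and both $d$ and $k$ are even, then $b_{c+1}(E)\geqslant1$.
\end{enumerate}
\end{theorem}

For example, $E_{3,10}$ is $4$-connected and has infinite $\pi_5$. For even $n\geqslant6$, the first nonzero homotopy group of $E_{n,4}$ lies in degree $\binom n4-1$ and has rank at least $\frac12\bigl(\binom n{n/2}-\binom n2\bigr)$. We do not decide whether $\pi_{c+1}(E)$ vanishes when $n$ and $k$ are odd and $d$ is even. These pairs have density zero, since $k$ is odd only if $n-1$ and $d$ have disjoint binary expansions. Outside the minimal cases we do not improve the upper bound $m-k-1$.

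For the second theorem, let $O,I\subseteq\SO(3)$ be an octahedral and an icosahedral group containing the same tetrahedral group $T$. Their preimages in $S^3$ are denoted by $2O$, $2I$ and $2T$.

\begin{theorem}\label{thm:small}
\textup{(i)} The space $E_{3,6}$ is homotopy equivalent to the double mapping cylinder $Y$ of the coverings
\[
 \SO(3)/I\longleftarrow\SO(3)/T\longrightarrow\SO(3)/O.
\]
Its fundamental group is $2I*_{2T}2O$, and its universal cover is homotopy equivalent to $S^3$. Its nonzero reduced homology groups are $\Z/2$, $\Z/3$ and $\Z$, in degrees $1$, $2$ and $3$.

\textup{(ii)} The inclusion of the rotation orbit of the Lax--Lax quartic into $E_{4,4}$ is a homotopy equivalence, and
\[
 E_{4,4}\simeq(S^3/2I)\times\RP^3.
\]
In particular $\pi_1(E_{4,4})\cong2I\times\Z/2$, and the universal cover is homotopy equivalent to $S^3\times S^3$.
\end{theorem}

Thus the subalgebras and the summands of $\pi_3$ found in \cite{IN} are the whole rational cohomology and the whole of $\pi_3$. As an application we obtain $\chi(E_{5,6})=\chi(E_{6,6})=4$, so the vanishing of the Euler characteristic observed in \cite{IN} does not hold in general.

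Theorem~\ref{thm:general} is proved in Sections 2--4 and Theorem~\ref{thm:small} in Section 5. Section 6 contains the application.

\section{Convex duality and thin sets}
We first move the problem to the dual space, as is done for entanglement witnesses in \cite{INW}. We will twice use the following standard fact.

\begin{lemma}\label{lem:convex}
Let $B$ be metrizable, and let $\Omega\subseteq B\times\R^j$ be open with nonempty convex fibers over $B$. Then $\Omega\to B$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Constant sections exist locally, and a partition of unity gives a global section. Contract the fibers linearly onto it.
\end{proof}

For a subspace $U\subseteq H_d$, let $N_U$ be the set of $\ell\in H_{2d}^*$ for which the bilinear form $(p,q)\mapsto\ell(pq)$ on $H_d$ is positive semidefinite with kernel exactly $U$. It is an open convex subset, possibly empty, of the vector space $(U\cdot H_d)^\perp$. Let $M$ be the dual cone of $\Pos$. It is closed and consists of the finite sums of evaluations $\ev_a$ with $a\in\R^n$.

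\begin{proposition}\label{prop:dual}
There are homotopy equivalences $E\simeq\interior(\Pos)\setminus\Sos\simeq N_0\setminus M$.
\end{proposition}
\begin{proof}
The first follows from \cite[Proposition~2.1]{IN} by scaling. For the second, consider the open set of pairs $(f,\ell)\in\interior(\Pos)\times N_0$ with $\ell(f)<0$. Since $N_0$ is the interior of the dual cone of $\Sos$, separation shows that the images of the two projections are $\interior(\Pos)\setminus\Sos$ and $N_0\setminus M$. Both projections have convex fibers, so Lemma~\ref{lem:convex} applies.
\end{proof}

Call a closed subset $C$ of a smooth manifold $N$ \emph{$s$-thin} if the pair $(N,N\setminus C)$ is $(\dim N-s-1)$-connected. Equivalently, every map $(K,\partial K)\to(N,N\setminus C)$ from a compact smooth manifold of dimension less than $\dim N-s$ can be deformed off $C$, relative to $\partial K$. Like the condition $\dim C\leqslant s$, thinness can be verified one stratum at a time.

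\begin{lemma}\label{lem:glue}
Let $N'\subseteq N$ be a smooth submanifold that is closed as a subset. If $C\cap N'$ is $s$-thin in $N'$ and $C\setminus N'$ is $s$-thin in $N\setminus N'$, then $C$ is $s$-thin in $N$.
\end{lemma}
\begin{proof}
Let $\phi\colon(B,\partial B)\to(N,N\setminus C)$ be a map from a ball of dimension less than $\dim N-s$. We may assume that $\phi$ and $\phi|_{\partial B}$ are smooth and transverse to $N'$. Then $K=\phi^{-1}(N')$ is a compact manifold of dimension less than $\dim N'-s$, with boundary $K\cap\partial B$. Deform $\phi|_K$ off $C$ inside $N'$, relative to $\partial K$.

This deformation extends to $\phi$ without changing the preimage of $N'$. Indeed, take a compact neighborhood of $K$ that is mapped into a tubular neighborhood of $N'$, viewed as a vector bundle. Extend the deformation of the base component so that it is stationary on $\partial B$ and on the frontier of the neighborhood. Then move the normal component by parallel transport.

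Now $\phi^{-1}(C)$ is a compact subset of the open set $B\setminus(K\cup\partial B)$. Choose a compact manifold neighborhood of it in this set, and apply the second hypothesis there.
\end{proof}

\section{General connectivity bounds}
For $Z\subseteq\RP^{n-1}$, let $I_d(Z)\subseteq H_d$ be the space of forms vanishing on $Z$. We call subspaces of this kind \emph{saturated}. If $U$ is saturated of codimension $j$, let $\cF(U)$ be the nonempty semialgebraic set of flags
\[
 U=U_j\subsetneq U_{j-1}\subsetneq\dots\subsetneq U_0=H_d
\]
of saturated subspaces. The same flags govern the homological bound of \cite[Proposition~3.1]{IN}. That bound reaches $E$ through Alexander duality, which does not see the fundamental group. We work with the complement directly, using the classical operation of removing the largest possible point mass from a moment matrix.

\begin{proposition}\label{prop:thin}
If $U$ is not saturated, then $M\cap N_U=\varnothing$. If $U$ is saturated of codimension $j$, then $M\cap N_U$ is $(j+\dim\cF(U))$-thin in $N_U$.
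\end{proposition}
\begin{proof}
The bilinear form of $\sum_i\ev_{a_i}$ has kernel $I_d(\{[a_i]\})$, which gives the first claim. We prove the second by induction on $j$. For $j=0$ the space $N_U$ is a point and the claim is vacuous.

Let $j>0$, and fix a common zero $a\ne0$ of $U$. Let $\mathbb A$ be the affine space $\{q\in H_d/U\mid q(a)=1\}$, and put $U_q=U+\R q$. Every $\ell\in N_U$ defines an inner product on $H_d/U$. Hence there are unique $q\in\mathbb A$ and $t>0$ with
\[
 \ell(qp)=t\,p(a)\qquad(p\in H_d).
\]
The map $\kappa\colon N_U\to\mathbb A$, $\ell\mapsto q$, is smooth and semialgebraic. The Cauchy--Schwarz inequality gives $\ell-t\ev_a\in N_{U_q}$. Conversely, if $\ell'\in N_{U_q}$ and $t>0$, then $\ell'+t\ev_a$ lies in $N_U$ and is mapped to $q$. Thus
\[
 \kappa^{-1}(q)=N_U\cap L_q\cong N_{U_q}\times\R_{>0},\qquad\text{where }L_q=(U_q\cdot H_d)^\perp\oplus\R\ev_a.
\]

The cone $M$ is closed and convex and contains $\ev_a$. So the set of $t>0$ with $\ell'+t\ev_a\notin M$ is empty if $\ell'\in M$, and is a nonempty interval otherwise. By Lemma~\ref{lem:convex}, the pairs
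\[
 \bigl(\kappa^{-1}(q),\kappa^{-1}(q)\setminus M\bigr)\qquad\text{and}\qquad\bigl(N_{U_q},N_{U_q}\setminus M\bigr)
\]
have the same connectivity. Their dimensions differ by one. If $U_q$ is saturated, induction therefore shows that $M\cap\kappa^{-1}(q)$ is $(j+\dim\cF(U_q))$-thin in the fiber. Otherwise it is $s$-thin for every $s$.

By Hardt triviality and semialgebraic stratification \cite[Chapter~9]{BCR}, we can partition $\mathbb A$ into finitely many smooth semialgebraic cells $B_1,B_2,\ldots$ with all unions $B_1\cup\dots\cup B_i$ closed, such that over each cell the following hold. The map $\kappa$ is trivial compatibly with $M$. The dimension of $L_q$ is constant. Either no $U_q$ is saturated, or all are and $\dim\cF(U_q)$ is constant.

Over a cell $B$ the spaces $L_q$ form a smooth vector bundle. The pairs $(q,\ell)$ with $q\in B$ and $\ell\in N_U\cap L_q$ form an open subset of it, contained in the graph of $\kappa$. Hence $\kappa^{-1}(B)$ is a smooth submanifold of $N_U$. By triviality, $M\cap\kappa^{-1}(B)$ is $s$-thin in this submanifold for every $s$ in the unsaturated case, and for
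\[
 s=j+\dim\cF(U_q)+\dim B\leqslant j+\dim\cF(U)
\]
in the saturated case. The inequality holds because the sets $\cF(U_q)$, $q\in B$, form a semialgebraic family of disjoint subsets of $\cF(U)$. Repeated use of Lemma~\ref{lem:glue} completes the induction.
\end{proof}

\begin{corollary}\label{cor:connected}
The space $E$ is $c$-connected.
\end{corollary}
\begin{proof}
We count flags as in \cite{IN}. The members of codimension at most $k-n$ of a flag in $\cF(0)$ are determined by $k-n$ points of $\RP^{n-1}$. The others form a flag in an $n$-dimensional space. Hence
\[
 k+\dim\cF(0)\leqslant k+(k-n)(n-1)+\binom n2=m-c-2.
\]
So $(N_0,N_0\setminus M)$ is $(c+1)$-connected. As $N_0$ is convex, Proposition~\ref{prop:dual} gives the claim.
\end{proof}

It remains to compare the numbers in \eqref{eq:nu}.

\begin{lemma}\label{lem:unimodal}
If $n(d-1)>2d$, then $c\geqslant n-2\geqslant1$. If moreover $n(d-1)$ is even, then $\Pi>k-n$.
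\end{lemma}
\begin{proof}
For $n,d\geqslant2$ the sequence $\nu_j$ is symmetric about $n(d-1)/2$ and strictly increasing from $0$ up to this point. This is clear for $n=2$. If $\nu'$ is the sequence for $n-1$, then $\nu_j-\nu_{j-1}=\nu'_j-\nu'_{j-d}$. For $1\leqslant j\leqslant n(d-1)/2$ we have $\nu'_j>0$, and $j$ is strictly closer than $j-d$ to the center of $\nu'$. This gives the induction step. Under our hypothesis $n\geqslant3$, and it follows that $\nu_{2d}\geqslant\nu_1=n$ and $\Pi>\nu_d$.
\end{proof}

Together with the Hurewicz theorem, this proves Theorem~\ref{thm:general}(i).

\section{The first nonzero homotopy group}
In this section $n(d-1)>2d$ and $r=k-n$. The number $c+2$ is the quadratic deficiency of the Veronese variety \cite{BSV}, and it occurs in two known constructions. It is the expected codimension of the sums of $n$ squares, whose parametrization underlies Hilbert's theorem on ternary quartics and its extension in \cite{BPSV}. It is also the number of directions in which Hilbert's method perturbs a sum of squares with $r$ zeros out of $\Sos$ \cite{BSV,Reznick}. The second construction gives $(c+1)$-spheres in $E$. We sort the sums of $n$ squares by a mapping degree and show that they link these spheres.

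Following \cite{IN}, call a finite set $Z\subseteq\RP^{n-1}$ \emph{admissible} if it imposes independent conditions on $H_d$, the forms in $I_d(Z)$ have no further common real zero, and their differentials span the cotangent space at each point of $Z$.

\begin{lemma}\label{lem:admissible}
For $j\leqslant r$, a general set of $j$ real points is admissible.
\end{lemma}
\begin{proof}
Subsets of admissible sets are admissible, so let $j=r$. The complex Veronese variety $X\subseteq\mathbb P^{k-1}$ has codimension $r$. By the general position theorem \cite[Chapter~III]{ACGH}, a general $r$-plane meets $X$ transversally, in points any $r+1$ of which are independent. The span of $r$ of these points therefore meets $X$ in exactly these points, and meets the tangent space at each only in that point. The variety of $r$ independent points of $X$ together with an $r$-plane through them is irreducible and dominates both $X^r$ and the Grassmannian. So the same holds for $r$ general points. Finally, the real points are Zariski dense in $X^r$.
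\end{proof}

We view a tuple $q\in\cQ=H_d^n$ as a map $S^{n-1}\to\R^n$, count its zeros in $\RP^{n-1}$, and write $|q|^2=\sum_iq_i^2$. The group $\Orth(n)$ acts on $\cQ$ through the target. If $q$ has no zeros and $n(d-1)$ is even, let $\deg q\in\Z$ be the degree of $q/|q|\colon S^{n-1}\to S^{n-1}$. If $n$ is odd and $d$ is even, let $\deg q\in\Z/2$ be the mod $2$ degree of $q/|q|\colon\RP^{n-1}\to S^{n-1}$.

Call $q^0\in\cQ$ \emph{regular} if it is an immersion at each of its zeros $[a_1],\ldots,[a_j]$ and these impose independent conditions on $H_d$. For $q$ near $q^0$, the image of a small disc around $a_i$ is a hypersurface in $\R^n$. Let $t_i(q)$ be its signed distance from the origin. Up to sign, the differential of $t_i$ at $q^0$ sends $p\in\cQ$ to the normal component of $p(a_i)$, so the $t_i$ are independent smooth functions. Each $q$ near $q^0$ is regular, with one zero for every $i$ with $t_i(q)=0$.

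A path of tuples crossing $t_i=0$ transversally is a map $S^{n-1}\times[-1,1]\to\R^n$ with two antipodal nondegenerate zeros. Their signs are determined by $q^0$ and the direction of crossing, and they differ by the factor $(-1)^{n+nd}$. In the mod $2$ case the degree thus changes at each crossing. If $n(d-1)$ is even it jumps by $2$. In that case we can choose the signs of the $t_i$ so that, for tuples near $q^0$ without zeros,
\begin{equation}\label{eq:wall}
 \deg q=\deg q^0+\sum_i\sgn t_i(q).
\end{equation}
This equation defines the integer $\deg q^0$. It then holds for all $q$ near $q^0$, with $\sgn0=0$, and a reflection in $\Orth(n)$ changes the sign of the degree. This is the familiar wall-crossing of degrees of real projections; compare \cite{OT}.

Arnol'd \cite{Arnold} showed that $|\deg q|\leqslant\Pi$ for tuples without zeros, and Khovanskii \cite{Khovanskii} showed that this is sharp. We start from an example of Khovanskii's type and trade degree for zeros.

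\begin{lemma}\label{lem:degrees}
Let $n(d-1)$ be even. For every positive $\delta\in\{\Pi-r,\Pi-r-2,\ldots\}$ there are an admissible set $Z$ of $r$ points and a basis $q^0$ of $I_d(Z)$ with $\deg q^0=\delta$.
\end{lemma}
\begin{proof}
Put $p=n(d-1)/2$ and
\[
 q_i=\prod_{j=0}^{d-1}(x_i-jx_n)\quad(i<n),\qquad
 q_n=\prod_{j=0}^{d-1}\bigl(x_1+\dots+x_{n-1}-(p-j-\tfrac12)x_n\bigr).
\]
The preimages of the two poles under $q/|q|$ lie on the lines through the points $(\alpha,1)$ with $\alpha\in\{0,\ldots,d-1\}^{n-1}$. Counting them with signs, and writing $|\alpha|=\sum_i\alpha_i$, gives
\[
 \pm\deg q=\sum_\alpha(-1)^{p-|\alpha|}\sgn q_n(\alpha,1).
\]
There are $\Pi$ terms with $p-d<|\alpha|\leqslant p$, and each equals $1$. The others cancel under $\alpha_i\mapsto d-1-\alpha_i$. After a reflection if necessary, $\deg q=\Pi$.

Now suppose that $q$ is regular of degree $\Pi-j$, with an admissible zero set $Z$ of $j<r$ points. Move $Z$ slightly, and move $q$ with it inside $I_d(Z)^n$. By \eqref{eq:wall} the degree is unchanged. By Lemma~\ref{lem:admissible} we may thus assume that $Z\cup\{a\}$ is admissible for all $a$ outside a semialgebraic set of dimension at most $n-2$.

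Vanishing at a given point outside $Z$ imposes $n$ independent conditions on $I_d(Z)^n$, and likewise for each admissible $Z\cup\{a\}$. Therefore each of the following conditions defines a semialgebraic subset of codimension at least two in $I_d(Z)^n$:
\begin{itemize}
\item having a zero $a$ for which $Z\cup\{a\}$ is not admissible;
\item having a zero $a\notin Z$ for which $Z\cup\{a\}$ is admissible, and either having a further zero or not being an immersion at $a$;
\item not being an immersion at some point of $Z$.
\end{itemize}
Here we use that the $n\times(n-1)$ matrices of nonmaximal rank have codimension two. Join $q$ to a reflection of $q$ by a path avoiding these sets. All tuples on the path are regular, with admissible zero sets of $j$ or $j+1$ points.

By \eqref{eq:wall}, the degree near any point of the path differs by at most one from the degree at that point. It therefore takes every integer value between $\Pi-j$ and $j-\Pi$. Also, the sum of the degree and the number of zeros is constant modulo $2$. So all positive values among $\Pi-j-1,\Pi-j-3,\ldots$ are attained by tuples with $j+1$ zeros.

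Induction gives a regular tuple $q^0$ of degree $\delta$ with an admissible zero set $Z$ of $r$ points. If its components were dependent, a reflection would fix it and force $\delta=0$. Since $\dim I_d(Z)=n$, it is a basis.
\end{proof}

We next compute how the sums of $n$ squares meet the disc given by Hilbert's method. Let $\cQ'\subseteq\cQ$ be the open set of tuples with linearly independent components. Then $\cQ'/\SO(n)$ is an oriented manifold of dimension $nk-\binom n2=m-c-2$.

\begin{proposition}\label{prop:disc}
Let $Z$ be an admissible set of $r$ points, and let $q^0$ be a basis of $I_d(Z)$. There is a smooth $(c+2)$-disc $\Delta\subseteq\interior(\Pos)$ with $\partial\Delta\cap\Sos=\varnothing$ and the following properties.
\begin{enumerate}
\item The tuples $q$ with $|q|^2\in\Delta$ form $2^r$ orbits of $\Orth(n)$. They have representatives $q^\eps$ near $q^0$, indexed by $\eps\in\{\pm1\}^r$, with $\sgn t_i(q^\eps)=\eps_i$.
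\item The map $\cQ'/\SO(n)\to H_{2d}$, $q\mapsto|q|^2$, is transverse to $\Delta$. For a suitable orientation of $\Delta$, the intersection sign at $q^\eps$ is $\eps_1\cdots\eps_r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $a_1,\ldots,a_r$ be unit vectors representing $Z$. Put $U=I_d(Z)$, let $V\subseteq H_{2d}$ be the space of forms singular along $Z$, and let $W\subseteq V$ be the span of $U\cdot U$. We find their dimensions as in \cite[Lemma~4.1]{IN}. If $p_i\in H_d$ satisfies $p_i(a_j)=\delta_{ij}$, the forms $p_i^2$ and $p_iu$ with $u\in U$ realize all first order jets along $Z$. So $\dim V=m-nr$. A quadratic relation among the $q_i^0$ would vanish on the hyperplane $\operatorname{im}dq^0(a_1)$ and hence have a linear factor, which is impossible. So $\dim W=\binom{n+1}2$, and a complement $W'$ of $W$ in $V$ has dimension $c+2$.

The zeros of $s=|q^0|^2$ are nondegenerate minima on the sphere. A form $f$ near $s$ thus has a unique local minimum $y_i(f)$ near $a_i$, with value $\mu_i(f)$, and $f$ is strictly positive if all $\mu_i(f)>0$. Let $(w,w')$ be the image of $f-s$ under a fixed linear projection $H_{2d}\to W\oplus W'$. The differential of $(\mu,y)$ at $s$ has kernel $V$, so $(\mu,y,w,w')$ are local coordinates near $s$. For a small fixed $\rho>0$ put
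\[
 \Delta_\eta=\{\mu_i=\eta\text{ and }y_i=a_i\text{ for all }i,\ w=0,\ \|w'\|\leqslant\rho\}.
\]
The disc $\Delta_0$ lies in $s+W'$. Since $\Sos\cap V\subseteq W$, it meets $\Sos$ only in $s$. Since the $q^0_i$ satisfy no quadratic relation, the solutions of $|q|^2=s$ form the orbit $\Orth(n)q^0$. Take $\Delta=\Delta_\eta$ with $\eta>0$ small. Then $\partial\Delta$ misses the closed cone $\Sos$. As $q\mapsto|q|^2$ is proper, all tuples over $\Delta$ are close to $\Orth(n)q^0$.

We claim that $t$, together with the pullbacks of $y$ and $w$, is a coordinate system on $\cQ'/\SO(n)$ near $q^0$. The number of functions is $nr+\binom{n+1}2=nk-\binom n2$, as required. Suppose that $p\in\cQ$ is annihilated by their differentials. Then $dt_i(p)=0$ and $dy_i(p)=0$ say that the normal and tangential components of $p(a_i)$ vanish. Hence $p=Bq^0$ for a matrix $B$. Now $dw(p)=2\langle q^0,Bq^0\rangle=0$ forces $B$ to be skew-symmetric, so $p$ is tangent to the orbit. This proves the claim.

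In these coordinates the map $q\mapsto|q|^2$ reads
\[
 (t,y,w)\longmapsto\bigl(t_1^2,\ldots,t_r^2,\ y,\ w,\ w'(t,y,w)\bigr).
\]
It meets $\Delta$ exactly at the points $t_i=\eps_i\sqrt\eta$, $y_i=a_i$, $w=0$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(ii)} and \textup{(iii)}]
For $\delta\ne0$ let $\cQ_\delta$ be the set of tuples of degree $\delta$ without zeros. For such a tuple $q/|q|$ is surjective, so $\cQ_\delta\subseteq\cQ'$. Moreover $\cQ_\delta$ is open and closed in the preimage of $\interior(\Pos)$ under $q\mapsto|q|^2$. Thus $\cQ_\delta/\SO(n)$ is an oriented $(m-c-2)$-manifold that maps properly to $\interior(\Pos)$, with image in $\Sos$. Intersection with it defines a homomorphism
\[
 \lambda_\delta\colon H_{c+1}(E)\cong H_{c+2}\bigl(\interior(\Pos),\interior(\Pos)\setminus\Sos\bigr)\longrightarrow\Z.
\]

Let $n(d-1)$ be even. For each of the $\lceil(\Pi-r)/2\rceil$ values $\delta$ in Lemma~\ref{lem:degrees}, let $\beta_\delta$ be the class of the corresponding disc. By \eqref{eq:wall}, the $\SO(n)$-orbits over this disc have degrees $\pm(\delta+\sum_i\eps_i)$. Since $\delta>0$, the largest of these numbers is $\delta+r$, and it occurs exactly once. Hence
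\[
 \lambda_{\delta+r}(\beta_\delta)=\pm1,\qquad\lambda_{\delta'+r}(\beta_\delta)=0\quad(\delta'>\delta).
\]
So the $\beta_\delta$ are linearly independent. With Lemma~\ref{lem:unimodal} this proves (ii).

Now let $n$ be odd and let $d$ and $k$ be even. A reflection in $\Orth(n)$ has determinant $(-1)^k=1$ on $\cQ$ and $(-1)^{n-1}=1$ on the Lie algebra of $\SO(n)$. The orientation therefore descends to $\cQ'/\Orth(n)$, and we can intersect with $\cQ_1/\Orth(n)$. Take the disc of any admissible set of $r$ points. The tuples $q^\eps$ of odd degree are exactly those with one fixed value of $\eps_1\cdots\eps_r$. They all have the same sign, so the intersection number is $\pm2^{r-1}\ne0$. This proves (iii).
\end{proof}

\section{The two minimal nonempty cases}
From now on $(n,d)$ is $(3,3)$ or $(4,2)$. The group $G=\operatorname{PGL}_n(\R)$ acts on $E$ by substitution and normalization. Let $Z(f)$ be the real projective zero set of $f$, and put
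\[
 D=\{f\in P\mid I_d(Z(f))=0\}.
\]
By \cite[Theorems~2.2 and 4.3]{IN}, $D$ is a path-connected subset of $E$ and $D\hookrightarrow E$ is a homotopy equivalence.

We describe $D$ by periods of real K3 surfaces. This method goes back to Nikulin \cite{Nikulin}, and it was applied to real nodal quartics and sextics in \cite{DI,Josi}. For the forms in $D$, the period domain turns out to lie in a face of the nef cone of a single K3 surface, whose symmetries were computed by Vinberg \cite{Vinberg}.

\begin{lemma}\label{lem:ten}
A form $f\in P$ lies in $D$ if and only if it has exactly ten real zeros and all of them are nondegenerate. In this case some $n+1$ of the zeros form a projective frame.
\end{lemma}
\begin{proof}
Let $f\in E$ have at least ten zeros; since $k=10$, this includes all $f\in D$. By \cite[Proposition~7]{BHORS} it has exactly ten. We show that they are nondegenerate.

A nonnegative ternary sextic with finitely many real zeros has at most five if it is reducible over $\R$, and at most nine if it is reducible over $\C$ \cite[Section~3]{KS}. So for $n=3$ the curve $f=0$ is irreducible. By the genus formula its ten singular points are nodes or cusps, and nonnegativity excludes cusps.

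For $n=4$, place a zero at $a=[0:0:0:1]$ and write
\begin{equation}\label{eq:project}
 f=f_2x_4^2+2f_3x_4+f_4,
\end{equation}
with ternary forms $f_i$ of degree $i$. If $f_2=l^2$, possibly with $l=0$, then $f_3^2\leqslant l^2f_4$ gives $f=(lx_4+q)^2+g$ with $g$ a nonnegative ternary quartic. Then $f$ is sos by Hilbert's theorem, a contradiction.

Suppose that $f_2=x_1^2+x_2^2$. Choose small disjoint balls around the ten zeros, and cut the one around $a$ in two along $x_3=0$. Let $u$ be a nonnegative quartic whose only zero is a nondegenerate one at $a$. For small $\eta>0$, the form $f-\eta u$ is nonnegative on the boundaries of these eleven regions. It is negative somewhere in each, namely at the other nine zeros and on both halves of the $x_3$-axis near $a$. Adding a small general positive form gives a smooth real quartic surface with at least eleven components. By \cite{Kharlamov} there are at most ten. So $f_2$ has rank three.

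Conversely, let $f\in P$ have exactly ten zeros, all nondegenerate. If $f=\sum q_i^2$, then $n-1$ general combinations of the $q_i$ would have $10>d^{n-1}$ isolated common zeros, contradicting B\'ezout's theorem. So $f\in E$. Suppose that $0\ne q\in I_d(Z(f))$, and take $t$ maximal with $f-tq^2\geqslant0$. This form is not sos. By the first part it has the same ten zeros, all nondegenerate, so $t$ can be increased. This contradiction shows that $f\in D$.

Finally, a nonnegative binary sextic or ternary quartic with finitely many zeros has at most three or four, respectively \cite{CLR}. So a hyperplane contains at most $n$ zeros of $f$. Choose $n$ independent zeros. The $n$ hyperplanes they span contain at most $2n<10$ zeros together, and any other zero completes a frame.
\end{proof}

For $f\in D$, let $X_f$ be the minimal resolution of the double plane $w^2+f=0$ if $n=3$, and of the quartic $f=0$ if $n=4$. Complex conjugation induces an antiholomorphic involution $\sigma$ of $X_f$. By Lemma~\ref{lem:ten} it has no fixed points.

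\begin{lemma}\label{lem:k3}
The surface $X_f$ is a K3 surface, and the ten real nodes are the only singular points that are resolved.
\end{lemma}
\begin{proof}
For $n=3$ this follows from the genus formula. For $n=4$ we project from a node, as in \cite{BHORS}. In the notation of \eqref{eq:project} we have $f_2f=w^2+g$, where $w=f_2x_4+f_3$ and $g=f_2f_4-f_3^2$. Since $f_2$ is positive definite, $g$ is a nonnegative sextic with exactly nine real zeros, all nondegenerate. It is irreducible over $\R$, so over $\C$ it is irreducible or a product of two irreducible cubics. In both cases its singular points are nodes or cusps. Hence the double plane $w^2+g=0$ is birational to a K3 surface.

Each singular point of the quartic other than $a$ projects to a singular point of $g=0$, and $a$ is an isolated singularity. So the quartic has finitely many singular points and is normal. It is birational to the double plane, so the generator of its dualizing sheaf is regular on the resolution. Thus all its singularities are rational double points, and $X_f$ is a K3 surface.

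By the Lefschetz formula, the $(-1)$-eigenspace of $\sigma^*$ on $H^2(X_f;\R)$ has dimension $12$. Let $\omega\ne0$ be a holomorphic two-form with $\sigma^*\omega=\overline\omega$. The hyperplane class, the ten exceptional classes over the real nodes, and $\operatorname{Im}\omega$ form an orthogonal basis of this eigenspace. An exceptional curve $C$ over a nonreal point would give a nonzero class $[C]+[\sigma C]$ in the eigenspace, orthogonal to this basis. This is impossible.
\end{proof}

Near $f$, the set $D$ is cut out by the vanishing of the ten local minimum values, whose differentials are independent evaluations. So $D$ is a smooth manifold of dimension $m-11=\dim G+9$, and the $X_f$ form a smooth family over it.

We need the following results on a K3 surface $X$. A \emph{root} is a class of square $-2$.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item A Hodge isometry between the second cohomology lattices of two K3 surfaces that sends an ample class to an ample class is induced by a unique isomorphism. Every $\omega$ in the complexified K3 lattice with $\omega^2=0$ and $\omega\cdot\overline\omega>0$ is a period. If $X$ is projective, its ample cone is a chamber for the reflections in the roots of $\NS(X)$. See \cite[Chapters~7 and 8]{Huybrechts}.
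\item Let $h$ be nef. If $h^2=2$, then $h$ presents $X$ as a resolved double plane if and only if no $u\in\NS(X)$ has $u^2=0$ and $u\cdot h=1$. If $h^2=4$, it presents $X$ as a resolved quartic if and only if no $u\in\NS(X)$ has $u^2=0$ and $u\cdot h\in\{1,2\}$. The contracted curves are those orthogonal to $h$. See \cite{SaintDonat}.
\item An antiholomorphic involution $\sigma$ of $X$ has no fixed points if its invariant lattice has rank $10$ and discriminant $\pm2^{10}$, and $z\cdot\sigma^*z$ is even for all $z\in H^2(X;\Z)$. See \cite[\S3.10]{Nikulin}.
\end{enumerate}

The ten lines on the quintic del Pezzo surface meet in fifteen points, according to the Petersen graph. Blow up these points, and let $X_0$ be the double cover branched along the strict transforms of the lines. This is Vinberg's K3 surface of Picard number $20$ and discriminant $4$. Put $\Lambda=H^2(X_0;\Z)$ and $N=\NS(X_0)$. Let $e_1,\ldots,e_{10}\in N$ be the pairwise orthogonal roots given by the ramification curves, and let $A$ be the group of isometries of $N$ that preserve the ample cone. We use the following facts from \cite[Theorem~2.4]{Vinberg} and \cite{Sienkiewicz}.
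\begin{enumerate}[label=\textup{(V\arabic*)}]
\item The lattice $N^\perp$ has an orthogonal basis $t_1,t_2$ with $t_1^2=t_2^2=2$.
\item Each element of $A$ is induced by an automorphism of $X_0$, and the covering involution is central. Hence $A$ permutes the $e_i$.
\item We have $A\cong(\Z/2)^{*5}\rtimes\fS_5$, where the five free factors are generated by reflections and are permuted transitively by $\fS_5$. Thus $A\cong\fS_5*_{\fS_4}(\fS_4\times\Z/2)$.
\end{enumerate}
For each edge $ij$ of the Petersen graph, $X_0$ contains a curve that meets $e_i$ and $e_j$ once and misses the other ramification curves. Since the graph is connected,
\begin{equation}\label{eq:parity}
 \tfrac12\textstyle\sum_in_ie_i\in N^*,\ n_i\in\Z\quad\Longrightarrow\quad\text{all $n_i$ have the same parity}.
\end{equation}
Let $\theta$ be the product of the reflections of $\Lambda$ in $t_1,t_2,e_1,\ldots,e_{10}$, and let $\Lambda^\pm$ be its eigenlattices.

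\begin{lemma}\label{lem:theta}
The involution $\theta$ satisfies the lattice conditions of \textup{(K3)}.
\end{lemma}
\begin{proof}
Clearly $\Lambda^+$ has rank $10$. Every element of $\Lambda^-$ has the form $\frac12(t+\sum n_ie_i)$ with $t\in N^\perp$ and $n_i\in\Z$. By \eqref{eq:parity} and the primitivity of $N^\perp$, the twelve vectors span a sublattice of index at most $2$ in $\Lambda^-$. The common discriminant group of $\Lambda^\pm$ is $2$-elementary and has at most ten generators. So the index is $2$ and the discriminant is $\pm2^{10}$. Since $\Lambda$ is even, the additional vector must be $u=\frac12(t_1+t_2+\sum e_i)$. Then $z\cdot\theta z\equiv z\cdot2u\equiv0\pmod2$ for all $z\in\Lambda$.
\end{proof}

Set
\[
 (h,y)=(t_1,t_2)\quad\text{if }n=3,\qquad(h,y)=(t_1+t_2,\,t_1-t_2)\quad\text{if }n=4.
\]
Let $\mathbb H$ be the sheet of $\{x\in\Lambda^+\otimes\R\mid x^2=y^2\}$ in the positive cone of $X_0$. It is a hyperbolic space of dimension $9$. Let $\cC\subseteq\mathbb H$ be the set of $x$ that are positive on all $(-2)$-curves of $X_0$ other than the $e_i$. It is nonempty, since it contains a multiple of $z+\frac12\sum(z\cdot e_i)e_i$ for each ample $z$.

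The only roots of $N$ orthogonal to a point of $\cC$ are the $\pm e_i$. Thus $\cC$ is a chamber of the locally finite arrangement cut out on $\mathbb H$ by the other roots. It is open, convex and $A$-invariant. For $x\in\cC$, the class $x-\eta\sum e_i$ lies in the ample cone for small $\eta>0$. Consequently, an isometry of $N$ belongs to $A$ if it permutes the $e_i$ and maps some point of $\cC$ into $\cC$.

Call $v\in N$ \emph{special} if $v^2=-4$ and $v/2\in N^*$. For such $v$, unimodularity and evenness of $\Lambda$ give $\frac12(t_1+t_2+v)\in\Lambda$.

\begin{lemma}\label{lem:mirrors}
The hyperplanes orthogonal to special vectors cut $\cC$ into convex open chambers. The stabilizer in $A$ of such a chamber is isomorphic to a quotient of $\fS_5$.
\end{lemma}
\begin{proof}
The reflection $s_v$ in a special vector preserves $N$. If it permutes the vectors $\pm e_i$, then it fixes each of them. Otherwise we would have $v=\pm e_i\pm e_j$, contradicting \eqref{eq:parity}. If $v^\perp$ contains a point $x\in\cC$, then $s_v$ permutes the roots orthogonal to $x$. So it fixes $x$ and all $e_i$, and it lies in $A$.

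Conversely, let $s_v\in A$ be the reflection in a primitive vector. Then $2v/v^2\in N^*\subseteq\frac12N$, and $v$ is not a root, so $v$ is special. By (V2) and the above, $s_v$ fixes the $e_i$.

The subgroup $R$ generated by all reflections in $A$ therefore acts faithfully on $\mathbb H$ as a discrete reflection group, and its mirrors cut out the chambers in question. It permutes these chambers simply transitively. The stabilizer is thus isomorphic to $A/R$, which is a quotient of $\fS_5$ by (V3).
\end{proof}

For $n=3$, put $\cC_3=\cC$, and let $\Gamma\subseteq A$ be the subgroup acting trivially on $N^*/N$. It has index at most two, since the only nontrivial isometry of the discriminant form comes from $t_1\leftrightarrow t_2$. For $n=4$, let $\cC_4$ be one chamber from Lemma~\ref{lem:mirrors}, and let $\Gamma$ be its stabilizer in $A$.

A \emph{marking} of $f\in D$ is an isometry $H^2(X_f;\Z)\to\Lambda$ that takes $\sigma^*$ to $\theta$, the hyperplane class to $h$, the exceptional classes to the $e_i$ in some order, and $H^{2,0}$ to $\C(x+\mathrm iy)$ for some $x\in\cC_n$. We call $x$ its \emph{period}. For $n=3$ we identify markings that differ by the involution $w\mapsto-w$. Let $\tD$ be the set of marked forms. The action of $G$ lifts to $\tD$ by transport of markings.

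\begin{theorem}\label{thm:period}
The map $\tD\to D$ is a regular covering with group $\Gamma$, whose action commutes with that of $G$. The period map $\tD\to\cC_n$ is a $\Gamma$-equivariant principal $G$-bundle.
\end{theorem}
\begin{proof}
\textit{Surjectivity of the period map.}
Let $x\in\cC_n$. By (K1) there is a K3 surface $X$, with $H^2(X;\Z)$ identified with $\Lambda$, whose period is $x+\mathrm iy$. A root of $\NS(X)$ orthogonal to $h$ lies in $N\cap x^\perp$, so it is one of the $\pm e_i$. After changing the identification by a sign and by reflections in roots of $\NS(X)$, we may assume that $h-\eta\sum e_i$ is ample for small $\eta>0$. Then $h$ is nef, and the $e_i$ are the classes of the only irreducible curves orthogonal to it.

Let $u\in\NS(X)$ with $u^2=0$. If $n=3$ and $u\cdot h=1$, then $2u-h$ is a root orthogonal to $h$. So $\frac12(t_1\pm e_i)\in\Lambda$ for some $i$, contradicting \eqref{eq:parity}. If $n=4$, then $u\cdot y=0$ makes $u\cdot h$ even. If $u\cdot h=2$, then $2u-h$ is special and orthogonal to $x$, contradicting $x\in\cC_4$. By (K2), $X$ resolves a double plane or a quartic with exactly ten nodes.

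The involution $\theta$ conjugates the period and negates an ample class. By (K1), applied to $X$ and its complex conjugate, it is induced by an antiholomorphic involution $\sigma$. This involution has no fixed points, by (K3) and Lemma~\ref{lem:theta}. It induces a real structure on $\mathbb P^{n-1}$ that fixes the ten nodes and is therefore the standard one. So $(X,\sigma)$ resolves $w^2+f=0$ or $f=0$ for a real form $f$, and the nodes are the only real points of this surface. Hence $f$, or $\pm f$ when $n=4$, is nonnegative with exactly ten zeros, all nondegenerate. By Lemma~\ref{lem:ten} we have obtained a point of $\tD$ with period $x$.

\textit{The covering property.}
Transport a marking along a path in $D$. The conditions on $\theta$, $h$ and the $e_i$ persist. The imaginary part of a real holomorphic two-form lies in $\Lambda^-\otimes\R$ and is orthogonal to $h$ and the $e_i$. We can thus normalize it to be $y$, and then the real part $x$ moves continuously in $\mathbb H$.

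A root of $N$ orthogonal to $x$ is algebraic and orthogonal to $h$, so it is $\pm e_i$ by Lemma~\ref{lem:k3}. If $n=4$ and a special $v$ were orthogonal to $x$, then $u=\frac12(h+v)$ would violate (K2). So $x$ stays in $\cC_n$. Thus $\tD$ is a covering space of $D$. It is nonempty and $D$ is connected, so every form has a marking.

\textit{The deck group.}
We associate with $\gamma\in\Gamma$ an isometry $\widehat\gamma$ of $\Lambda$. If $\gamma$ is trivial on $N^*/N$, extend it by the identity of $N^\perp$. Otherwise $n=4$; extend it by $t_1\leftrightarrow t_2$ and compose with $-\theta$. In both cases $\widehat\gamma$ commutes with $\theta$, fixes $h$, permutes the $e_i$, and maps $\C(x+\mathrm iy)$ to $\C(\gamma x+\mathrm iy)$. This defines a free action of $\Gamma$ on the markings of each form, and it commutes with $G$.

Two markings of $f$, with periods $x$ and $x'$, differ by an isometry $\varphi$ that commutes with $\theta$, fixes $h$ and permutes the $e_i$. Hence $\varphi y=\pm y$ and $\varphi x=\pm x'$, with the same sign. If the sign is $+$, then $\gamma=\varphi|_N$ lies in $\Gamma$ and $\varphi=\widehat\gamma$. For $n=3$ we can always reach this case, because $w\mapsto-w$ negates the two-form. If $n=4$ and the sign is $-$, then $-\theta\varphi$ interchanges $t_1$ and $t_2$ and maps $x$ to $x'$. It restricts to some $\gamma\in\Gamma$, and again $\varphi=\widehat\gamma$. So $\Gamma$ is transitive on the markings of $f$.

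\textit{The fibers of the period map.}
If two marked forms $f$ and $f'$ have the same period, (K1) gives an isomorphism $X_f\to X_{f'}$ compatible with the markings. By uniqueness it commutes with the real structures. It preserves the hyperplane class, so it comes from some $g\in G$, and $gf=f'$. Uniqueness also shows that $G$ acts freely. Thus the fibers are free $G$-orbits.

\textit{Local triviality.}
A marking numbers the ten zeros. Given $p\in\tD$, choose $n+1$ numbers whose zeros form a projective frame. The marked forms near $p$ for which these zeros are the same as for $p$ form a $9$-dimensional submanifold. An element of $G$ fixing a frame is trivial, so the period map is injective on this submanifold. By invariance of domain we obtain a local section. The frame determines the coordinate in $G$ continuously, so this section trivializes the period map.
\end{proof}

Let $p\in\tD$ lie over $f$ and have period $x$. For $\gamma$ in the stabilizer $\Gamma_x$ there is a unique $\rho_p(\gamma)\in G$ with $\rho_p(\gamma)\gamma p=p$. By Theorem~\ref{thm:period}, this is an isomorphism of stabilizers
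\begin{equation}\label{eq:stabilizer}
 \rho_p\colon\Gamma_x\xrightarrow{\ \cong\ }G_f,\qquad\text{and}\qquad\rho_{gp}=g\rho_pg^{-1}.
\end{equation}
We can now identify both homotopy types, starting with the simpler one.

\begin{proof}[Proof of Theorem~\ref{thm:small}\textup{(ii)}]
The Lax--Lax quartic \cite{LaxLax} is the restriction of $\sum_{i=1}^5\prod_{j\ne i}(x_i-x_j)$ to the hyperplane $\sum x_i=0$ of $\R^5$. Its normalization $f$ lies in $D$ by \cite[Section~6]{IN}, and it is fixed by $\fS_5\subseteq G$. Let $x$ be the period of a marking of $f$. Lemma~\ref{lem:mirrors} and \eqref{eq:stabilizer} give $\Gamma=\Gamma_x\cong G_f=\fS_5$.

The preimage of the orbit $Gf$ in $\tD$ is therefore the fiber over $x$. Since $\cC_4$ is convex, the inclusion of this fiber is a homotopy equivalence. Dividing by the free action of $\Gamma$ shows that $Gf\hookrightarrow D$ is a homotopy equivalence. By polar decomposition, $Gf$ deformation retracts onto
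\[
 \operatorname{PO}(4)/\fS_5=\operatorname{PSO}(4)/\fA_5=(\SO(3)\times\SO(3))/\fA_5,
\]
which is the rotation orbit of $f$.

The simple group $\fA_5$ projects injectively to one of the two factors. So this orbit is a principal $\SO(3)$-bundle over the Poincar\'e sphere $\SO(3)/I=S^3/2I$. Such a bundle over a three-dimensional complex is trivial if its class $w_2$ vanishes, and here the base is a homology sphere. Hence the orbit is $(S^3/2I)\times\RP^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}\textup{(i)}]
Here $G\cong\operatorname{SL}_3(\R)$. A finite subgroup of $\Gamma$ fixes a point of the convex set $\cC$. By \eqref{eq:stabilizer} it embeds in $G$, and hence in $\SO(3)$. Neither $\fS_5$ nor $\fA_4\times\Z/2$ embeds in $\SO(3)$. Therefore $\Gamma$ has index two in $A=\fS_5*_{\fS_4}(\fS_4\times\Z/2)$, and its intersections with the two vertex groups and the edge group are
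\[
 \Gamma_0=\fA_5,\qquad\Gamma_1\cong\fS_4,\qquad\Gamma_t=\fA_4\quad(0<t<1).
\]
The edge group of $A$ is not contained in $\Gamma$. So an edge of the Bass--Serre tree $\mathcal T$ of $A$ is also a fundamental domain for $\Gamma$, that is, $\mathcal T=\bigcup_{t\in[0,1]}(\Gamma/\Gamma_t)\times\{t\}$.

Choose points of $\cC$ fixed by $\Gamma_0$ and by $\Gamma_1$. The segment between them is fixed by $\fA_4$. Lift it to a path $p_t$ in $\tD$, lying over forms $f_t$. A continuous family of representations of a finite group becomes constant after conjugation by a continuous family of matrices. After moving $p_t$ by a path in $G$, we may thus assume that $\rho_{p_t}|_{\fA_4}$ is constant with image $T$. Since $T$ is irreducible on $\R^3$, every finite subgroup of $G$ containing it lies in $\SO(3)$. Hence $\rho_{p_0}(\Gamma_0)=I$ and $\rho_{p_1}(\Gamma_1)=O$, possibly after a conjugation by an element of $O$. The formula $(g,t)\mapsto gf_t$ now defines an $\SO(3)$-equivariant map
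\begin{equation}\label{eq:model}
 Y\longrightarrow D.
\end{equation}

Let $\widetilde Y\to Y$ be the pullback of the covering $\tD\to D$. The group $\SO(3)$ acts freely on $\widetilde Y$. Each orbit contains a point $([1,t],\gamma p_t)$, in which $\gamma$ is unique modulo $\Gamma_t$. So $\widetilde Y$ is a principal $\SO(3)$-bundle over $\mathcal T$. On a fiber, the map $\widetilde Y\to\tD$ is the inclusion $\SO(3)\hookrightarrow G$. Both $\mathcal T$ and $\cC$ are contractible, so $\widetilde Y\to\tD$ is a homotopy equivalence. Dividing by $\Gamma$ shows that \eqref{eq:model} is a homotopy equivalence.

Van Kampen's theorem gives $\pi_1(Y)=2I*_{2T}2O$. Since $\tD\simeq\SO(3)$, the universal cover is homotopy equivalent to $S^3$. Finally, the manifolds $S^3/2I$, $S^3/2T$ and $S^3/2O$ have first homology $0$, $\Z/3$ and $\Z/2$ and no second homology. The two coverings have degrees $5$ and $2$. The Mayer--Vietoris sequence thus splits into
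\[
 0\to H_4(Y)\to\Z\xrightarrow{(5,2)}\Z^2\to H_3(Y)\to0,\qquad
 0\to H_2(Y)\to\Z/3\to\Z/2\to H_1(Y)\to0,
\]
which gives the stated groups.
\end{proof}

\section{Euler characteristic}
All values of $\chi(E)$ computed in \cite{IN} are zero. Their fixed-point method, combined with the equivariant model \eqref{eq:model}, gives nonzero values.

\begin{theorem}
We have $\chi(E_{5,6})=\chi(E_{6,6})=4$.
\end{theorem}
\begin{proof}
The first equality is \cite[Theorem~5.1(i)]{IN}. Let the torus $\mathbb T=\SO(2)^3$ act on senary sextics, and put $F=S\cap\partial P$. As in \cite[Section~5]{IN}, we have $\chi(F)=\chi(F^{\mathbb T})$. The space of all senary sextics has dimension $462$, and the invariant ones form a subspace of dimension $10$. Both numbers are even, so Alexander duality \cite[Proposition~2.1]{IN}, applied in each of the two spaces, gives $\chi(E_{6,6})=\chi(E_{6,6}^{\mathbb T})$.

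Let $K\subseteq\SO(3)$ be the diagonal four-group. Setting one variable of each pair to zero identifies $E_{6,6}^{\mathbb T}$ with $E_{3,6}^K$, by the argument of \cite[Theorem~5.1]{IN} applied to each pair. The homotopies in \cite[Theorem~2.2]{IN} are rotation-equivariant when centered at $\|x\|^6$. Hence $E_{3,6}^K\simeq D^K$.

We claim that $Y^K\to D^K$ is a homotopy equivalence. The preimage of $D^K$ in $\tD$ is the disjoint union, over all embeddings $\psi\colon K\to\Gamma$, of the sets
\[
 \{p\in\tD\mid g\,\psi(g)\,p=p\text{ for all }g\in K\}.
\]
All embeddings of $K$ in $G$ are conjugate. So each of these sets is a principal bundle over the nonempty convex set $\cC^{\psi(K)}$, and its group is the centralizer $K\times\R^2$ of $K$ in $G$. In the same way, the corresponding subset of $\widetilde Y$ is a principal $K$-bundle over the nonempty subtree $\mathcal T^{\psi(K)}$. The map between the two is a homotopy equivalence, and dividing by $\Gamma$ proves the claim.

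The normalizer of $K$ in $\SO(3)$ has order $24$. If a finite group $H\subseteq\SO(3)$ contains $j$ four-groups, then $K$ has $24j/|H|$ fixed points on $\SO(3)/H$. For $H=I,O,T$ we have $j=5,4,1$, which gives $2$, $4$ and $2$ fixed points. So $Y^K$ is a graph with six vertices and two edges, and $\chi(Y^K)=4$.
\end{proof}

\section*{Declaration on the use of generative AI}
This paper, including its proofs, was written by an AI system.

\begin{thebibliography}{99}\small
\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.
\bibitem{Arnold} V.~I. Arnol'd, Index of a singular point of a vector field, the Petrovskii--Oleinik inequality, and mixed Hodge structures, \emph{Funct. Anal. Appl.} 12 (1978), 1--12.
\bibitem{BHORS} G.~Blekherman, J.~Hauenstein, J.~C. Ottem, K.~Ranestad and B.~Sturmfels, Algebraic boundaries of Hilbert's SOS cones, \emph{Compos. Math.} 148 (2012), 1717--1735.
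\bibitem{BPSV} G.~Blekherman, D.~Plaumann, R.~Sinn and C.~Vinzant, Low-rank sum-of-squares representations on varieties of minimal degree, \emph{Int. Math. Res. Not.} 2019, 33--54.
\bibitem{BSV} G.~Blekherman, G.~G. Smith and M.~Velasco, Sums of squares and varieties of minimal degree, \emph{J. Amer. Math. Soc.} 29 (2016), 893--913.
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{CLR} M.-D. Choi, T.-Y. Lam and B.~Reznick, Real zeros of positive semidefinite forms I, \emph{Math. Z.} 171 (1980), 1--26.
\bibitem{DI} A.~Degtyarev and I.~Itenberg, On real determinantal quartics, arXiv:1007.3028.
\bibitem{Hilbert} D.~Hilbert, \"Uber die Darstellung definiter Formen als Summe von Formenquadraten, \emph{Math. Ann.} 32 (1888), 342--350.
\bibitem{Huybrechts} D.~Huybrechts, \emph{Lectures on K3 Surfaces}, Cambridge University Press, 2016.
\bibitem{IN} M.~Illmer and T.~Netzer, On the topology of the set of nonnegative forms that are not sums of squares, arXiv:2611.07252.
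\bibitem{INW} M.~Illmer, T.~Netzer and M.~M. Wolf, Topology of the set of entangled states, arXiv:2607.18105.
\bibitem{Josi} J.~Josi, \emph{Nodal rational sextics in the real projective plane}, Ph.D. thesis, Universit\'e de Gen\`eve, 2018.
\bibitem{Kharlamov} V.~M. Kharlamov, The maximum number of components of a surface of degree 4 in $\RP^3$, \emph{Funct. Anal. Appl.} 6 (1972), 345--346.
\bibitem{Khovanskii} A.~G. Khovanskii, Index of a polynomial field, \emph{Funct. Anal. Appl.} 13 (1979), 38--45.
\bibitem{KS} A.~Kunert and C.~Scheiderer, Extreme positive ternary sextics, arXiv:1508.03816.
\bibitem{LaxLax} A.~Lax and P.~D. Lax, On sums of squares, \emph{Linear Algebra Appl.} 20 (1978), 71--75.
\bibitem{Nikulin} V.~V. Nikulin, Integral symmetric bilinear forms and some of their applications, \emph{Math. USSR Izv.} 14 (1980), 103--167.
\bibitem{OT} C.~Okonek and A.~Teleman, A wall-crossing formula for degrees of real central projections, \emph{Internat. J. Math.} 25 (2014).
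\bibitem{Reznick} B.~Reznick, On Hilbert's construction of positive polynomials, arXiv:0707.2156.
\bibitem{SaintDonat} B.~Saint-Donat, Projective models of K-3 surfaces, \emph{Amer. J. Math.} 96 (1974), 602--639.
\bibitem{Sienkiewicz} \L.~Sienkiewicz, Vinberg's $X_4$ revisited, arXiv:1706.02232.
\bibitem{Vinberg} \`E.~B. Vinberg, The two most algebraic K3 surfaces, \emph{Math. Ann.} 265 (1983), 1--21.
\end{thebibliography}

\end{document}
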